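\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ext}{\operatorname{ext}}

\title{Tutte equivalence and graph homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The Tutte polynomial of a connected graph $F$ determines the number of homomorphisms from $F$ to a complete graph, and more generally every Potts partition function of $F$. For which other targets does it determine the number, or the existence, of homomorphisms? Garijo, Goodall and Ne\v{s}et\v{r}il identified the targets for which the number is a specialization of the Tutte polynomial.

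We answer both questions with no assumption on the form of the dependence. The number of homomorphisms to a graph $H$ is determined by the Tutte polynomial if and only if each component of $H$ is a uniform blow-up of a product of complete graphs. For targets with nonnegative weights, products of Potts models take the place of products of complete graphs. The existence of a homomorphism to a loopless graph $H$ is determined by the Tutte polynomial if and only if the core of $H$ is complete.

\noindent \textbf{Keywords.} graph homomorphism, Tutte polynomial, Potts model, rotor, core

\noindent \textbf{M.S.C [2020]} Primary 05C31, 05C60; Secondary 05C15, 05C76, 82B20
\end{abstract}

\section{Introduction}

\subsection{The Tutte polynomial and Tutte equivalence}

All graphs are finite. For a graph $F$ and $A\subseteq E(F)$, let $c(A)$ be the number of components of $(V(F),A)$, and put
\[
Z(F;q,v):=\sum_{A\subseteq E(F)}q^{c(A)}v^{|A|}.
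\]
When $F$ is connected, its \emph{Tutte polynomial} $T(F;x,y)$ is given by
\[
Z(F;q,v)=q\,v^{|V(F)|-1}\,T(F;1+q/v,1+v).
\]
Each of the two polynomials determines $|V(F)|$, $|E(F)|$ and the other polynomial. The chromatic polynomial is $\chi(F;q)=Z(F;q,-1)$.

Two graphs are \emph{Tutte equivalent} if they have the same Tutte polynomial. We say that a parameter or property is \emph{determined by the Tutte polynomial} if it agrees on any two Tutte equivalent connected simple graphs, and likewise for the chromatic polynomial. We restrict to connected graphs because $T$ does not record the number of components.

A parameter may be determined by $T$ without being an evaluation of it. The girth and the clique number are examples; see the survey~\cite{N03}. To show that a parameter is not determined, one has to produce Tutte equivalent graphs on which it differs. Constructions of Tutte equivalent graphs include Whitney flips, the rotors of Tutte~\cite{T74}, and the highly connected pairs of Bollob\'as, Pebody and Riordan~\cite{BPR00}. In this paper we show that the first two suffice to decide the matter for the number and the existence of homomorphisms to any fixed graph.

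\subsection{Graph homomorphisms and what the Tutte polynomial determines}

A \emph{weighted graph} $G=G(a,B)$ on a vertex set $V$ consists of positive vertex weights $a_x$ and a symmetric $V\times V$ matrix $B$ of nonnegative edge weights. Its homomorphism function is
\[
\hom(F,G):=\sum_{\phi:V(F)\to V}\ \prod_{u\in V(F)}a_{\phi(u)}\prod_{uv\in E(F)}B_{\phi(u),\phi(v)}.
\]
An unweighted graph, with loops allowed, has all $a_x=1$ and has its adjacency matrix for $B$. Walks, components and bipartiteness in $G$ refer to the edges and loops of positive weight. Automorphisms of $G$ are required to preserve all weights.

Vertices with equal rows in $B$ are \emph{twins}. Merging each class of twins into one vertex, whose weight is the total weight of the class, gives the \emph{twin reduction} of $G$. It is twin-free and has the same homomorphism function as $G$. The \emph{product} $G(a,B)\times G(a',B')$ is $G(a\otimes a',B\otimes B')$, and $G^k$ is the product of $k$ copies of $G$. For connected $F$, the number $\hom(F,G)$ is multiplicative over products and additive over the components of $G$.

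\begin{example}\label{ex:potts}
A \emph{Potts model} is a weighted graph $P$ on $q\geq1$ vertices of equal weight $t$ whose matrix is $\alpha I+\beta J$, where $J$ is the all-one matrix. Expanding the product over edges gives
\[
\hom(F,P)=t^{|V(F)|}\sum_{A\subseteq E(F)}q^{c(A)}\alpha^{|A|}\beta^{|E(F)|-|A|},
\]
so $\hom(\,\cdot\,,P)$ is determined by the Tutte polynomial. The same then holds for unions of products of Potts models. For instance the cube is $K_2\times K_4$, and the number of homomorphisms from $F$ to the cube is $\chi(F;2)\chi(F;4)$.
\end{example}

Are there any other weighted graphs $G$ for which $\hom(\,\cdot\,,G)$ is determined by the Tutte polynomial?

Earlier work approaches this question from two sides. Following Garijo, Ne\v{s}et\v{r}il and Revuelta~\cite{GNR09}, it was established by Garijo, Goodall and Ne\v{s}et\v{r}il~\cite{GGN11} for which edge-weighted graphs $\hom(\,\cdot\,,G)$ is a \emph{specialization} of the Tutte polynomial. These are essentially the Potts models. On the other side, the Tutte polynomial depends only on the cycle matroid. De la Harpe and Jaeger~\cite{dlHJ95} proved that the normalized homomorphism count to $G$ depends only on the cycle matroid when the automorphism group of $G$ is \emph{generously transitive}, meaning that any two vertices are swapped by some automorphism. Goodall, Regts and Vena~\cite{GRV16} proved the converse. This condition is met by all cycles, all Kneser graphs and all Cayley graphs of abelian groups, so a wide gap remains between the two results. We close it.

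\begin{theorem}\label{thm:count}
Let $G$ be a weighted graph. Then $\hom(\,\cdot\,,G)$ is determined by the Tutte polynomial if and only if every component of the twin reduction of $G$ is a product of Potts models.
\end{theorem}

For unweighted targets, the Tutte polynomial therefore does no better than the chromatic polynomial.

\begin{corollary}\label{cor:unweighted}
For a graph $H$, with loops allowed, the following are equivalent.
\begin{itemize}
\item[(i)] $\hom(\,\cdot\,,H)$ is determined by the chromatic polynomial.
\item[(ii)] $\hom(\,\cdot\,,H)$ is determined by the Tutte polynomial.
\item[(iii)] Each component of $H$ arises from a product $K_{n_1}\times\cdots\times K_{n_r}$ by replacing every vertex by the same number of twins. (The empty product is one vertex with a loop.)
\end{itemize}
\end{corollary}

A graph is \emph{$H$-colourable} if it has a homomorphism to $H$. The Tutte polynomial could conceivably tell whether $\hom(F,H)$ vanishes without determining its value. Our second theorem shows that it does so only when $H$-colourability is ordinary colourability.

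\begin{theorem}\label{thm:exist}
Let $H$ be a loopless graph. Then $H$-colourability is determined by the Tutte polynomial if and only if the chromatic number of $H$ equals its clique number, that is, if and only if the core of $H$ is complete.
\end{theorem}

For example, for each non-integral rational $\rho>2$ there are two Tutte equivalent connected simple graphs of which exactly one has circular chromatic number at most $\rho$. (Take for $H$ the corresponding circular clique; see~\cite{HN04}.)

Both proofs begin with labelled graphs, in the sense of Freedman, Lov\'asz and Schrijver~\cite{FLS07}, which we use to turn Tutte's rotors into symmetries of the fifth power of the target.

\section{Labelled graphs and rotors}

A \emph{$k$-labelled graph} is a loopless multigraph in which $k$ distinct vertices are labelled by the elements of $\Z_k$. The product $F_1\cdot F_2$ of two such graphs is formed by gluing them along equally labelled vertices. For $\phi:\Z_k\to V(G)$, let $\hom_\phi(F,G)$ be the sum defining $\hom(F,G)$, restricted to maps extending $\phi$ and with the weights of the labelled vertices omitted. Writing $a_\phi:=\prod_i a_{\phi(i)}$, we have
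\begin{equation}\label{eq:glue}
\begin{split}
\hom_\phi(F_1\cdot F_2,G)&=\hom_\phi(F_1,G)\hom_\phi(F_2,G),\\
\hom(F,G)&=\sum_\phi a_\phi\hom_\phi(F,G).
\end{split}
\end{equation}

Let $\G_k$ be the set of simple $k$-labelled graphs in which no two labelled vertices are adjacent and every component contains a labelled vertex. This set is closed under products, and $R\cdot S$ is connected whenever $R,S\in\G_k$ and $S$ is connected. We need the following form of a result of Lov\'asz.

\begin{theorem}\label{thm:lovasz}
Let $G=G(a,B)$ be twin-free and let $\phi,\psi:\Z_k\to V(G)$. If $\hom_\phi(F,G)=\hom_\psi(F,G)$ for all $F\in\G_k$, then $\psi=\sigma\circ\phi$ for some automorphism $\sigma$ of $G$.
\end{theorem}
\begin{proof}
Lemma~2.4 of~\cite{L06} is this statement with $F$ ranging over all $k$-labelled graphs. We pass to $\G_k$ by means of a connector, as in~\cite{LS09}. Let $A$ be the diagonal matrix of vertex weights. The real symmetric matrix $A^{1/2}BA^{1/2}$ is a linear combination of its powers with exponent at least $2$. Hence $B$ is a linear combination of the matrices $(BA)^{l-1}B$ with $l\geq2$, which are the matrices of paths of length $l$.

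For any $k$-labelled graph $F$, it follows that $\hom_\phi(F,G)$ is a linear combination of numbers $\hom_\phi(F',G)$, with coefficients independent of $\phi$, where $F'$ arises by subdividing every edge of $F$ at least once. Components of $F'$ without labels contribute a factor independent of $\phi$, and the rest of $F'$ lies in $\G_k$. So the hypothesis extends to all $k$-labelled graphs.
\end{proof}

For a permutation $\pi$ of $\Z_k$, let $F^\pi$ be $F$ with each label $i$ replaced by $\pi(i)$, so that $\hom_\phi(F^\pi,G)=\hom_{\phi\circ\pi}(F,G)$. For $F\in\G_5$ define a \emph{rotor} and its mirror image by
\[
F^+:=\prod_{j\in\Z_5}F^{\,i\mapsto i+j},\qquad F^-:=\prod_{j\in\Z_5}F^{\,i\mapsto j-i}.
\]
For $\phi:\Z_5\to V(G)$ define $\phi^+,\phi^-:\Z_5\to V(G^5)$ by
\[
\phi^+(i):=\big(\phi(i+j)\big)_{j\in\Z_5},\qquad \phi^-(i):=\big(\phi(j-i)\big)_{j\in\Z_5}.
\]
Then~\eqref{eq:glue} gives
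\begin{equation}\label{eq:power}
\hom_\phi(F^\pm,G)=\hom_{\phi^\pm}(F,G^5).
\end{equation}

Call $R,R'\in\G_k$ \emph{interchangeable} if $R\cdot S$ and $R'\cdot S$ are Tutte equivalent for every connected $S\in\G_k$. The first part of the next lemma is the Whitney flip, and the second is due to Tutte~\cite{T74}. We include the short proof.

\begin{lemma}\label{lem:rotor}
If $F\in\G_2$, then $F$ and $F^{(0\,1)}$ are interchangeable. If $F\in\G_5$, then $F^+$ and $F^-$ are interchangeable.
\end{lemma}
\begin{proof}
Let $P$ be the Potts model on $q$ vertices of weight $1$ with matrix $vI+J$, where $v\geq0$. Then $\hom(\,\cdot\,,P)=Z(\,\cdot\,;q,v)$. By~\eqref{eq:glue}, $R$ and $R'$ are interchangeable provided that $\hom_\psi(R,P)=\hom_\psi(R',P)$ for all $q$, $v$ and $\psi$. Moreover $\hom_\psi(F,P)$ depends on $\psi$ only through the partition of the labels into fibres of $\psi$. This proves the first statement.

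Every partition of $\Z_5$ is preserved by some reflection $i\mapsto j-i$. Indeed, if the block sizes are $2,2,1$, take the reflection fixing the singleton. Any other partition is preserved by all permutations that preserve a largest block, and every subset of $\Z_5$ is preserved by a reflection.

Let $\rho$ be a reflection preserving the partition given by $\psi$. Then $\psi\circ\pi$ and $\psi\circ\rho\circ\pi$ give the same partition for every $\pi$. As $\pi$ runs over the rotations, $\rho\circ\pi$ runs over the reflections. Hence $\hom_\psi(F^+,P)=\hom_\psi(F^-,P)$.
\end{proof}

We draw two consequences, one for each theorem. In both, part~(i) is obtained from Whitney flips by adapting the argument of~\cite[Lemma~2.3]{GRV16}.

\begin{lemma}\label{lem:weighted}
Suppose that $G$ is twin-free and that $\hom(\,\cdot\,,G)$ is determined by the Tutte polynomial. Let $C$ be a component of $G$ with at least two vertices. Then
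\begin{itemize}
\item[(i)] the automorphism group of $C$ is generously transitive;
\item[(ii)] for every $\phi:\Z_5\to V(C)$, some automorphism $\sigma$ of $C^5$ satisfies $\sigma\circ\phi^+=\phi^-$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R,R'\in\G_k$ be interchangeable and let $\phi:\Z_k\to V(C)$. Join label $0$ to each other label $i$ by a path whose length is at least $2$ and equals that of some walk from $\phi(0)$ to $\phi(i)$. This gives a connected $S\in\G_k$ with $\hom_\phi(S,G)>0$.

Put $\Delta(\psi):=\hom_\psi(R,G)-\hom_\psi(R',G)$. Apply interchangeability to the connected graphs $S\cdot R$ and $S\cdot R'$, and subtract the two resulting equations. By~\eqref{eq:glue} we obtain
\[
\sum_\psi a_\psi\hom_\psi(S,G)\,\Delta(\psi)^2=0.
\]
All terms are nonnegative, so $\Delta(\phi)=0$. Since every component of $R$ and of $R'$ contains a label, this says that
\begin{equation}\label{eq:local}
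\hom_\phi(R,C)=\hom_\phi(R',C).
\end{equation}

The component $C$ is twin-free. Taking $R=F$ and $R'=F^{(0\,1)}$ in~\eqref{eq:local}, Theorem~\ref{thm:lovasz} gives~(i). In particular, the rows of the matrix of $C$ have the same positive sum, so no two are proportional. Hence $C^5$ is twin-free. Now take $R=F^+$ and $R'=F^-$. By~\eqref{eq:power}, Theorem~\ref{thm:lovasz} applied to $C^5$ gives~(ii).
\end{proof}

A \emph{core} is a graph all of whose endomorphisms are automorphisms. Every graph has homomorphisms to and from a unique core, called its core. The components of a core are cores, with no homomorphism between two of them (see~\cite{HN04}). A \emph{polymorphism} of a graph $C$ is a homomorphism $f:C^m\to C$. We write $N(x)$ for the neighbourhood of $x$. A core $C$ has the following two properties.
\begin{itemize}
\item[(C1)] If $N(x)\subseteq N(y)$ then $x=y$. (Otherwise, sending $x$ to $y$ and fixing all other vertices is a non-injective endomorphism.)
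\item[(C2)] If $f$ is a polymorphism and $\gamma_1,\dots,\gamma_m$ are automorphisms, then the map $x\mapsto f(\gamma_1x,\dots,\gamma_mx)$ is an automorphism.
\end{itemize}

\begin{lemma}\label{lem:core}
Suppose that $H$ is a loopless core and that $H$-colourability is determined by the Tutte polynomial. Let $C$ be a non-bipartite component of $H$. Then
\begin{itemize}
\item[(i)] the automorphism group $\Gamma$ of $C$ is generously transitive;
\item[(ii)] for every $\phi:\Z_5\to V(C)$, some polymorphism $f:C^5\to C$ satisfies $f(\phi^+(i))=\phi(-i)$ for all $i\in\Z_5$.
\end{itemize}
\end{lemma}
\begin{proof}
For $F\in\G_k$, let $\ext(F)$ be the set of maps $\Z_k\to V(C)$ that extend to homomorphisms $F\to C$. This set is invariant under $\Gamma$, and $\ext(F_1\cdot F_2)=\ext(F_1)\cap\ext(F_2)$. For a connected simple graph $K$ with an edge and a map $\phi:\Z_k\to V(K)$, let $K[\phi]\in\G_k$ be obtained from $K$ by adding, for each $i$, a new vertex labelled $i$ with neighbourhood $N(\phi(i))$.

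A homomorphism $C[\phi]\to C$ restricts to an automorphism $\gamma$ of $C$, and by~(C1) it sends label $i$ to $\gamma\phi(i)$. So $\ext(C[\phi])$ is the $\Gamma$-orbit of $\phi$. For $R\in\G_k$, the graph $R\cdot C[\phi]$ is connected and contains $C$. It is therefore $H$-colourable if and only if it is $C$-colourable, that is, if and only if $\phi\in\ext(R)$. Thus
\begin{equation}\label{eq:ext}
\ext(R)=\ext(R')\quad\text{whenever $R$ and $R'$ are interchangeable.}
\end{equation}
Taking $k=2$, $R=C[\phi]$ and $R'=R^{(0\,1)}$ gives~(i).

For~(ii), note that $C^5$ is connected, and let $F:=C^5[\phi^+]$. The five projections show that $\ext(F)$ contains each map $i\mapsto\phi(i+j)$. So $\phi\in\ext(F^+)=\ext(F^-)$, and in particular $\ext(F)$ contains $i\mapsto\phi(-i)$. Let $f$ be the restriction to $C^5$ of a homomorphism witnessing this. Then $\phi(-i)$ is adjacent to every vertex of $f(N(\phi^+(i)))$. By~(C2) and transitivity, $f(N(u))=N(f(u))$ for every vertex $u$ of $C^5$. Hence $\phi(-i)=f(\phi^+(i))$ by~(C1).
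\end{proof}

\section{Proof of Theorem~\ref{thm:count}}

To make use of Lemma~\ref{lem:weighted}(ii) we must describe the automorphisms of powers of a weighted graph. We do so with a weighted version of the Cartesian skeleton of a graph~\cite[Chapter~8]{HIK11}. We also use the following facts about the Cartesian product~\cite[Chapter~6]{HIK11}. A connected graph is a Cartesian product of prime graphs. Every automorphism of such a product is obtained by permuting the factors and applying an isomorphism to each.

Let $C=G(a,B)$ be connected and twin-free, with at least two vertices and a transitive automorphism group. If $C$ is bipartite, let $X$ and $Y$ be its two sides. Otherwise let $X=Y=V(C)$. Let $M$ be the $X\times Y$ submatrix of $B$.

An \emph{isomorphism} between two matrices is a pair of bijections, one between their rows and one between their columns, taking the first matrix to a positive multiple of the second. In the non-bipartite case, each matrix below has the same index set for its rows and columns, and we require the two bijections to coincide.

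\begin{lemma}\label{lem:factor}
There are identifications $X=X_1\times\cdots\times X_r$ and $Y=Y_1\times\cdots\times Y_r$, equal in the non-bipartite case and with $|X_c||Y_c|>1$ for all $c$, and nonnegative $X_c\times Y_c$ matrices $M_c$, such that the following hold.
\begin{itemize}
\item[(i)] $M$ is a positive multiple of $M_1\otimes\cdots\otimes M_r$.
\item[(ii)] Let $\sigma$ be an automorphism of $C^k$ that maps some vertex of $X^k$ into $X^k$, or some vertex of $Y^k$ into $Y^k$. Index the coordinates of $X^k$ and $Y^k$ by pairs $(c,j)$, where $j$ specifies the copy of $C$. Then there is a permutation $\pi$ of these pairs such that, on $X^k\cup Y^k$, coordinate $\pi(c,j)=(c',j')$ of $\sigma(u)$ is the image of coordinate $(c,j)$ of $u$ under an isomorphism $M_c\to M_{c'}$ not depending on $u$.
\end{itemize}
\end{lemma}
\begin{proof}
The rows of $B$ are distinct nonnegative vectors with a common squared length $\kappa>0$. Hence
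\[
\ell(x,y):=\log\big(\kappa/(B^2)_{x,y}\big)
\]
is zero for $x=y$ and lies in $(0,\infty]$ otherwise. Let $d(x,y)$ be the least value of $\sum_i\ell(x_{i-1},x_i)$ over all sequences $x=x_0,\dots,x_s=y$. It is finite precisely when $x$ and $y$ are joined by an even walk, so $d$ is a metric on $X$ and on $Y$.

Let $\Sigma_X$ be the graph on $X$ in which distinct $x$ and $y$ are adjacent if no third vertex $z$ has $d(x,z)+d(z,y)=d(x,y)$. By induction on the distance, $\Sigma_X$ is connected. Define $\Sigma_Y$ in the same way.

Now apply this construction to $C^k$. There $\ell$ is the sum of its values on the $k$ coordinates, and hence so is $d$. If $u$ and $v$ differ in at least two coordinates, changing one of these coordinates of $u$ to that of $v$ gives a third vertex between them. If they differ in only one, any vertex between them agrees with them in all the others. So the graph obtained on $X^k$ is the $k$th Cartesian power of $\Sigma_X$, and similarly for $Y^k$.

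Each of $X^k$ and $Y^k$ is a class of the relation of being joined by an even walk, and each is the neighbourhood of the other. So an automorphism $\sigma$ as in~(ii) preserves both sets. It preserves $d$, and thus induces automorphisms of the two Cartesian powers.

Factor $\Sigma_X$ and $\Sigma_Y$ into primes, and regard $M_{x,y}$ as a function of the following variables.
\begin{itemize}
\item In the bipartite case, the variables are the coordinates of $x$ in the prime factors of $\Sigma_X$ and the coordinates of $y$ in those of $\Sigma_Y$.
\item In the non-bipartite case, there is one variable for each prime factor, namely the pair formed by the coordinates of $x$ and $y$ in it.
\end{itemize}
By the facts quoted above, $\sigma$ acts by permuting the variables of $M^{\otimes k}$ and applying a bijection to each. It leaves the function $M^{\otimes k}$ unchanged.

Say that a set $U$ of variables \emph{splits} a nonzero function if the function is the product of a function of $U$ and a function of the remaining variables. The two factors are then proportional to the restrictions of the function through any fixed point at which it is nonzero. If $U'$ also splits the function, then $U\cap U'$ splits the restriction to $U$, and hence splits the function itself. The splitting sets therefore form a Boolean algebra. The function is a product of functions of the atoms, and these factors are unique up to scalars.

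Let $U_1,\dots,U_r$ be the atoms for $M$. Let $X_c$ and $Y_c$ be formed from the coordinates of $x$ and $y$ occurring in $U_c$, and let $M_c$ be the restriction of $M$ to $U_c$ through a point where $M$ is positive. This gives~(i).

Each of the $k$ copies of $U_c$ splits $M^{\otimes k}$. By restriction, no proper nonempty subset of such a copy does. So these copies are the atoms for $M^{\otimes k}$. It follows that $\sigma$ permutes them and matches the corresponding factors up to positive scalars, which is~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The condition is sufficient by Example~\ref{ex:potts}. For necessity, we may assume that $G$ is twin-free. A component with one vertex is a Potts model, so let $C$ be a larger component. By Lemma~\ref{lem:weighted}(i) its vertex weights are equal and Lemma~\ref{lem:factor} applies. Fix $c$, and let $\Gamma_c$ be the group of isomorphisms from $M_c$ to itself. These preserve the sum of the entries of $M_c$, and hence preserve the entries themselves. We claim that
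\begin{equation}\label{eq:three}
\Gamma_c\text{ is }\min(3,|X_c|)\text{-transitive on }X_c,\text{ and likewise on }Y_c.
\end{equation}

By symmetry it suffices to treat $X_c$. Identify $X_c$ with a subset of $X$ by fixing all other coordinates, and let $y,z\in X_c$ be distinct. Apply Lemma~\ref{lem:factor}(ii), with $k=1$, to an automorphism of $C$ swapping $y$ and $z$. As these vertices differ only in coordinate $c$, the permutation $\pi$ fixes $c$. So some element of $\Gamma_c$ swaps $y$ and $z$.

Next let $w,x\in X_c\setminus\{y,z\}$, possibly with $w=x$. Define $\phi:\Z_5\to X_c$ by
\[
\big(\phi(0),\phi(1),\phi(2),\phi(3),\phi(4)\big):=(w,y,x,x,z).
\]
Apply Lemma~\ref{lem:factor}(ii) to the automorphism $\sigma$ of Lemma~\ref{lem:weighted}(ii). Coordinate $(c,0)$ of $\phi^+(i)$ is $\phi(i)$. So coordinate $\pi(c,0)$ of $\phi^-(i)$, as a function of $i$, has the same fibres as $\phi$.

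Coordinate $(c',j)$ of $\phi^-(i)$ is constant for $c'\neq c$, and is $\phi(j-i)$ for $c'=c$. A reflection $i\mapsto j-i$ that preserves the partition into fibres of $\phi$ must preserve $\{2,3\}$ if $w\neq x$, and $\{1,4\}$ if $w=x$. In either case $j=0$. Thus $\pi(c,0)=(c,0)$, and we obtain an element of $\Gamma_c$ sending $\phi(i)$ to $\phi(-i)$ for all $i$. This element fixes $w$ and $x$ and swaps $y$ and $z$.

We have shown that the pointwise stabilizer of any set of at most two points of $X_c$ is transitive on the remaining points. This proves~\eqref{eq:three}.

If $C$ is not bipartite, then~\eqref{eq:three} shows that $M_c$ is constant on its diagonal and constant off it. So each $M_c$ has the form $\alpha I+\beta J$, and $C$ is a product of Potts models.

Suppose now that $C$ is bipartite. Since $C$ is twin-free, $M_c$ has distinct rows and distinct columns. If $|X_c|=1$, then transitivity on $Y_c$ makes all columns equal and forces $|Y_c|=1$, which is excluded. So $|X_c|\geq2$, and similarly $|Y_c|\geq2$.

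By $2$-transitivity, each of the permutation modules $\mathbb C^{X_c}$ and $\mathbb C^{Y_c}$ is the sum of a trivial module and a nontrivial irreducible module, the latter consisting of the vectors with sum zero. The matrix $M_c$ defines a module homomorphism $\mathbb C^{Y_c}\to\mathbb C^{X_c}$. It is nonzero on the vectors with sum zero, because its columns are distinct. So the two permutation modules are isomorphic. In particular $|X_c|=|Y_c|$, and every subgroup of $\Gamma_c$ has as many orbits on $Y_c$ as on $X_c$, and as many on $Y_c^2$ as on $X_c^2$.

By~\eqref{eq:three}, the stabilizer of a point $x\in X_c$ has two orbits on $X_c$ and at most five on $X_c^2$. If both of its orbits on $Y_c$ had at least two points, it would have at least six orbits on $Y_c^2$. Hence it fixes a point $y\in Y_c$, and $\gamma x\mapsto\gamma y$ is an equivariant bijection $X_c\to Y_c$. After identifying $X_c$ with $Y_c$ in this way, $M_c$ has the form $\alpha I+\beta J$. So $C$ is the product of a weighted $K_2$, which is itself a Potts model, with $r$ further Potts models.
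\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
A component as in~(iii), with $t$ twins for each vertex, contributes $t^{|V(F)|}\prod_i\chi(F;n_i)$ to $\hom(F,H)$. So (iii) implies~(i), and clearly (i) implies~(ii).

Assume~(ii), and consider a component of the twin reduction of $H$. If it has one vertex, it comes from isolated vertices or from a complete graph with all loops, as (iii) allows. Otherwise, by Theorem~\ref{thm:count}, its vertex weights are equal and its $0/1$ matrix is a tensor product of matrices $\alpha I+\beta J$, which we may take to have order at least $2$. Each factor takes only one nonzero value, so it is a multiple of $I$, $J$ or $J-I$. Connectivity excludes $I$ and twin-freeness excludes $J$. This gives~(iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}

Lemma~\ref{lem:core} supplies only a polymorphism, where Lemma~\ref{lem:weighted} supplied an automorphism, so a different structural analysis is needed. In the next four lemmas, $C$ is a loopless connected non-bipartite core on $n$ vertices whose automorphism group $\Gamma$ is generously transitive.

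A polymorphism $f$ is \emph{idempotent} if $f(x,\dots,x)=x$ for all $x$. Let $\I$ be the set of idempotent polymorphisms $C^2\to C$. We call a polymorphism $f:C^m\to C$ \emph{balanced} if, for every vertex $u$ of $C^m$, it maps the uniform distribution on $N(u)$ to the uniform distribution on $N(f(u))$.

\begin{lemma}\label{lem:balanced}
Every $f\in\I$ is balanced.
\end{lemma}
\begin{proof}
Call $U\subseteq V(C)$ \emph{closed} if $g(U\times U)\subseteq U$ for all $g\in\I$. The smallest closed set containing $x$ and $y$ is
\[
\langle x,y\rangle:=\{g(x,y)\mid g\in\I\}.
\]
Since $\I$ is invariant under conjugation by $\Gamma$, automorphisms map closed sets to closed sets.

Let $S=\langle x,y\rangle$, and let $\tau\in\Gamma$ swap $x$ and $y$. Then $\tau S=S$. For $g\in\I$, the map $t\mapsto g(t,\tau t)$ is an automorphism by~(C2). It preserves $S$ and sends $x$ to $g(x,y)$. So the setwise stabilizer $\Gamma_S$ is transitive on $S$.

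Choose $t\in S$ and $\gamma\in\Gamma_S$ uniformly and independently. Then $(t,\gamma t)$ is uniform on $S\times S$. Also $f(t,\gamma t)$ is uniform on $S$, because $t\mapsto f(t,\gamma t)$ permutes $S$ for each $\gamma$. Writing $e_s$ for the standard basis vectors of $\mathbb R^{V(C)}$, we conclude that
\begin{equation}\label{eq:uniform}
\sum_{s,t\in U}\big(e_{f(s,t)}-e_s\big)=0
\end{equation}
whenever $U$ has the form $\langle x,y\rangle$.

For closed $U$, the pairs $(s,t)\in U\times U$ are partitioned according to the set $\langle s,t\rangle\subseteq U$. By induction on $|S|$, equation~\eqref{eq:uniform} implies that the sum of $e_{f(s,t)}-e_s$ over the pairs with $\langle s,t\rangle=S$ vanishes for each $S$. Hence \eqref{eq:uniform} holds for every closed $U$. By idempotence $N(x)$ is closed. So every member of $\I$ satisfies the condition for being balanced at each vertex $(x,x)$.

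For a general vertex $(x,y)$, choose $\gamma\in\Gamma$ with $\gamma x=y$, and let $\delta$ be the automorphism $t\mapsto f(t,\gamma t)$. The map $(s,t)\mapsto\delta^{-1}f(s,\gamma t)$ lies in $\I$. Its balance at $(x,x)$ is the balance of $f$ at $(x,y)$.
\end{proof}

The next lemma combines the Fourier analysis of graph powers (cf.~\cite{ADFS04}) with the argument of Nisan and Szegedy~\cite{NS94} on Boolean functions of low degree.

\begin{lemma}\label{lem:junta}
The number of variables on which a balanced polymorphism of $C$ depends is bounded in terms of $C$.
\end{lemma}
\begin{proof}
Let $W$ be the transition matrix of the simple random walk on the regular graph $C$. Fix an orthogonal basis of eigenvectors of $W$ that contains the constant function. As $C$ is connected and non-bipartite, the other basis vectors have eigenvalues of absolute value at most some $\rho<1$. Choose $D$ so that $\rho^{D+1}$ is less than the absolute value of every nonzero eigenvalue.

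Let $h:C^m\to C$ be balanced. Then $W^{\otimes m}(w\circ h)=(Ww)\circ h$ for every function $w$ on $V(C)$. If $w$ is an eigenvector with nonzero eigenvalue, it follows that $w\circ h$ is a linear combination of tensor products of basis vectors, each with at most $D$ nonconstant factors.

The indicator function $w_z$ of $N(z)$ lies in the image of $W$, so the same conclusion holds for the $0/1$-valued function $g:=w_z\circ h$. Write $g=\sum_{|L|\leq D}g_L$, where $g_L$ collects the terms whose nonconstant factors occupy exactly the positions in $L$. Let $u$ be a uniformly random vertex of $C^m$, and obtain $u^i$ from $u$ by resampling its $i$th coordinate. By orthogonality,
\begin{equation}\label{eq:influence}
\sum_{i=1}^m\Pr\big[g(u)\neq g(u^i)\big]=2\sum_L|L|\,\Ex\, g_L^2\leq2D.
\end{equation}

Suppose that $g$ depends on its $i$th variable, and choose a maximal $L\ni i$ with $g_L\neq0$. Fix the variables outside $L$ in any way. The resulting function has inner product $\Ex\,g_L^2>0$ with $g_L$, so it still depends on the $i$th variable. Hence the $i$th term on the left of~\eqref{eq:influence} is at least $n^{-D-1}$, and $g$ depends on at most $2Dn^{D+1}$ variables.

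By~(C1) the $n$ functions $w_z$ separate the vertices of $C$. So $h$ depends on at most $2Dn^{D+2}$ variables.
\end{proof}

The following argument is in the spirit of P\l onka's diagonal algebras~\cite{P66}.

\begin{lemma}\label{lem:split}
If some $f\in\I$ is not a projection, then $C\cong C_1\times C_2$, where each of $C_1$ and $C_2$ has at least two vertices.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:junta} we can choose an idempotent balanced polymorphism $h$ that depends on the largest possible number $m$ of variables. Deleting the other variables, we may assume that $h:C^m\to C$. For $1\leq c\leq m$, write $x\equiv_cy$ if replacing $x$ by $y$ in position $c$ never changes the value of $h$. If $x\equiv_cy$ for all $c$, then $x=h(x,\dots,x)=h(y,\dots,y)=y$.

By Lemma~\ref{lem:balanced}, the map
\[
h\big(x_1,\dots,x_{c-1},f(s,t),x_{c+1},\dots,x_m\big)
\]
is an idempotent balanced polymorphism in $m+1$ variables. Setting $s=t$ shows that it depends on every $x_i$ with $i\neq c$. By the maximality of $m$, it is independent of $t$ or of $s$. So either $f(s,t)\equiv_cs$ for all $s,t$, or $f(s,t)\equiv_ct$ for all $s,t$.

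Let $\theta_1$ be the intersection of the relations $\equiv_c$ of the first kind, and $\theta_2$ the intersection of the others. Then $\theta_1\cap\theta_2$ is equality, and $f(s,t)$ lies in the $\theta_1$-class of $s$ and in the $\theta_2$-class of $t$. Let $C_i$ be the graph on the $\theta_i$-classes in which two classes, possibly equal, are adjacent if they contain adjacent vertices.

The natural homomorphism $C\to C_1\times C_2$ is bijective on vertices. It is also surjective on edges: if $ss'$ and $tt'$ are edges of $C$, then $f(s,t)$ is adjacent to $f(s',t')$. So it is an isomorphism. Finally, if $C_2$ had only one vertex, then $\theta_1$ would be equality and $f$ would be the first projection. The same argument applies to $C_1$.
\end{proof}

\begin{lemma}\label{lem:factorwise}
Suppose that $C=C_1\times C_2$, where each factor has at least two vertices. Then $C_1$ and $C_2$ are loopless connected non-bipartite cores with generously transitive automorphism groups. Moreover, every polymorphism of $C$ has the form $(u,v)\mapsto(f_1(u),f_2(v))$, where $f_i$ is a polymorphism of $C_i$.
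\end{lemma}
\begin{proof}
The factors are homomorphic images of $C$, so they are connected and non-bipartite. They are regular because $C$ is. An endomorphism of one factor, multiplied by the identity on the other, is an endomorphism of $C$. So the factors are cores, and having more than one vertex they are loopless.

Let $g:C_1\times C_2\to C_1$ be a homomorphism, and put $p_y:=g(\,\cdot\,,y)$. The map $(x,y)\mapsto(p_y(x),y)$ is an endomorphism of $C$, so each $p_y$ is a bijection. If $y'$ is adjacent to $y$, then $p_{y'}$ maps $N(x)$ into $N(p_y(x))$, and onto it by regularity. By~(C1), we have $p_y=p_{y''}$ whenever $y$ and $y''$ have a common neighbour. Any two vertices of $C_2$ are joined by an even walk, so $p_y$ is independent of $y$ and is an automorphism of $C_1$.

The same holds with the factors exchanged. In particular, automorphisms of $C$ act coordinatewise, and both factors have generously transitive automorphism groups.

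Now let $f':C_1^m\times C_2^m\to C_1$ be the first coordinate of a polymorphism of $C$, and let $u\in V(C_1^m)$. Choose a vertex $x_0$ and automorphisms $\delta_i$ of $C_1$ with $\delta_ix_0=u_i$. For $v\in V(C_2^m)$ put
\[
p_v(x):=f'\big((\delta_1x,\dots,\delta_mx),v\big).
\]
By the previous argument, $p_v$ is an automorphism when $v=(y,\dots,y)$. If $p_v$ is an automorphism and $v'$ is adjacent to $v$, then $p_{v'}(x)$ is adjacent to all of $p_v(N(x))=N(p_v(x))$. So $p_{v'}=p_v$ by~(C1). Since $C_2^m$ is connected, $f'(u,v)=p_v(x_0)$ is independent of $v$. The second coordinate is treated in the same way.
\end{proof}

The last ingredient is a theorem of Larose and Tardif~\cite{LT01} (see also~\cite{OR21}). It states that if a connected simple graph $K$ has at least three vertices, and every idempotent polymorphism $K^2\to K$ is a projection, then every idempotent polymorphism of $K$ is a projection.

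\begin{proof}[Proof of Theorem~\ref{thm:exist}]
If the core of $H$ is $K_q$, then $F$ is $H$-colourable if and only if $\chi(F;q)>0$. For the converse we may assume that $H$ is a core. It is enough to show that all its components are complete, since there can then be only one. A bipartite core is $K_1$ or $K_2$. So we prove, by induction on the number of vertices, that a loopless connected non-bipartite core $C$ with properties (i) and~(ii) of Lemma~\ref{lem:core} is complete.

Suppose that some member of $\I$ is not a projection. By Lemma~\ref{lem:split} we have $C\cong C_1\times C_2$, with both factors smaller than $C$. By Lemma~\ref{lem:factorwise} both factors satisfy the hypotheses of the induction; for property~(ii), apply it in $C$ to a map $\phi$ that is constant in the other factor. So both factors are complete. But then $C$ retracts onto a copy of the smaller factor, and is not a core.

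Thus $\I$ consists of projections. By~(C2) and the theorem of Larose and Tardif, every polymorphism of $C$ is a projection followed by an automorphism. Let $x,y,z$ be distinct vertices with $x$ adjacent to $y$, and let $\phi$ take the values $x,y,x,x,z$ at $0,1,2,3,4$. By property~(ii), there are $j\in\Z_5$ and $\gamma\in\Gamma$ such that
\[
\gamma\phi(i+j)=\phi(-i)\quad\text{for all }i\in\Z_5.
\]
Comparing the positions of the values that occur only once gives $\{1-j,4-j\}=\{1,4\}$, so $j=0$. Hence $\gamma$ fixes $x$ and sends $y$ to $z$, and so $x$ is adjacent to $z$. Every vertex $x$ has a neighbour $y$, so $C$ is complete.
\end{proof}

\section{Concluding remarks}

Chromatically equivalent graphs are those with the same number of homomorphisms to each complete graph. This is one of the equivalences given by a restricted right homomorphism profile, as studied in~\cite{GGN11,AKW21}. Corollary~\ref{cor:unweighted} lists all the targets that can be added to the complete graphs without refining this equivalence on connected graphs. Theorem~\ref{thm:count} does the same for Potts models and Tutte equivalence.

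Theorem~\ref{thm:count} does not extend as it stands to edge weights of both signs. Let $G$ have vertex set $\Z_2^2$, unit vertex weights, and
\[
B_{x,y}=(-1)^{(x_1+y_1)(x_2+y_2)}.
\]
Write $\partial U$ for the edge cut of $F$ given by $U\subseteq V(F)$. For connected $F$ we have
\[
\hom(F,G)=\sum_{U,U'\subseteq V(F)}(-1)^{|\partial U\cap\partial U'|}=2^{|V(F)|+1}\,|T(F;-1,-1)|.
\]
Indeed, the sum over $U'$ is $2^{|V(F)|}$ if $\partial U$ lies in the cycle space and is zero otherwise, and there are $|T(F;-1,-1)|$ cuts in the cycle space~\cite{RR78}.

This graph $G$ is connected and twin-free, and each row of $B$ has three entries $1$ and one off-diagonal entry $-1$. So $G$ is not a Potts model, even if arbitrary weights are permitted. Nor is it a product of two Potts models on two vertices, since a row of such a product can be divided into two pairs of entries with equal products. We have not determined all the exceptions that arise for real or complex weights.

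Finally, our proofs use Whitney flips as well as rotors, and so they involve graphs with separating sets of size two. We do not know whether further homomorphism counts become determined by the Tutte polynomial when $F$ is required to be $k$-connected for a fixed $k\geq3$.

\end{document}
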